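# On blocks whose simple modules have a common source

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

**1.1.** In [17, Theorem 1.8] Puig and Zhou characterize the blocks that have the same source algebra as their Brauer correspondent. They require two things. The fusion must be controlled by the inertial subgroup. The simple modules must have trivial sources, both in the block itself and in a local block attached to each subgroup of the defect group. The local requirement carries their induction. In this paper we dispense with the local blocks, and we allow the simple modules to have a nontrivial common source.

**1.2.** The problem goes back to Danz and Külshammer [2]; see [17, 1.2]. Take a block with abelian defect groups all of whose simple modules have trivial source. Alperin's weight conjecture [1] implies that the Green correspondence matches these modules with the simple modules of the Brauer correspondent. They asked whether such a bijection comes from a Morita equivalence. The answers known to us, namely that of [17] and the result of Zhou reported in [17, 1.3], need inductive hypotheses. Theorem 1.8 below shows that the bijection alone forces an isomorphism of source algebras.

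**1.3.** Let $k$ be an algebraically closed field of characteristic $p>0$, let $G$ be a finite group, and let $b$ be a block idempotent of $kG$ with defect group $P$. Choose a source idempotent $i\in(kGb)^P$, and let $A=ikGi$ be the *source algebra*. Let $e$ be the block of $C_G(P)$ with $e\,\mathrm{Br}_P(i)\neq0$, and put $N=N_G(P,e)$ and $E=N/PC_G(P)$. The $p'$-group $E$ embeds in $\mathrm{Out}(P)$. We lift it to $\mathrm{Aut}(P)$ and put $L=P\rtimes E$. By [15, Proposition 14.6], the block $e$ of $N$ has a source algebra of the form

$$B=k_\alpha L=\bigoplus_{s\in E}kP\,\hat s,\qquad \hat s^{-1}u\hat s=u^s,\qquad \hat s\hat r=\alpha(s,r)\,\widehat{sr},\tag{1.3.1}$$

where $u\in P$ and $\alpha$ is a $2$-cocycle of $E$ with values in $k^*$. This is the algebra $k_*\hat L$ of [17]. Let $\ell(b)$ and $\ell(e)$ be the numbers of simple modules of $kGb$ and $kNe$. Then $\ell(e)$ is also the number of simple modules of $k_\alpha E$, and of the Brauer correspondent of $b$. Isomorphisms of source algebras are always isomorphisms of interior $P$-algebras.

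**1.4.** Following [17], we call $b$ *inertially controlled* if every morphism in its fusion system on $P$ is induced by an element of $N$, or equivalently of $L$. This is automatic when $P$ is abelian. The block is *inertial* [16, 2.16] if $A\cong\mathrm{End}_k(V)\otimes B$ for an $E$-stable indecomposable endo-permutation $kP$-module $V$ with vertex $P$.

**1.5.** Let $V$ be any indecomposable $kP$-module with vertex $P$. We write $\mathcal M(V)$ for the set of isomorphism classes of indecomposable direct summands of $kGi\otimes_{kP}V$ which have vertex $P$. These modules have source $V$, and every indecomposable $kGb$-module with vertex $P$ lies in some $\mathcal M(V)$ (see 2.3). In particular, $\mathcal M(k)$ consists of the trivial source $kGb$-modules with vertex $P$. These are the Green correspondents of the $\ell(e)$ simple modules of the Brauer correspondent.

**Theorem 1.6.** *Assume that $b$ is inertially controlled, and let $V$ be an indecomposable $kP$-module with vertex $P$. The following are equivalent.*

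1. *Every module in $\mathcal M(V)$ is simple.*
2. *For $X,Y\in\mathcal M(V)$, the space $\mathrm{Hom}_{kG}(X,Y)$ has dimension $1$ if $X\cong Y$, and is zero otherwise.*
3. *$V$ is an $E$-stable endo-permutation module and $A\cong\mathrm{End}_k(V)\otimes B$.*

*When these hold, $\mathcal M(V)$ is the set of all simple $kGb$-modules.*

**1.7.** In (1) and (2) nothing is assumed about the structure of $V$ or about the number of simple modules. For $V=k$, condition (2) can be read off from ordinary characters (Corollary 5.3). For $E=1$, the theorem yields Puig's description of nilpotent blocks over $k$ (Corollary 5.4), which our proof does not use. Counting the members of $\mathcal M(V)$ gives the next statement.

**Theorem 1.8.** *We have $A\cong B$ if and only if $b$ is inertially controlled and has at least $\ell(e)$ simple modules with trivial source.*

*More generally, let $V$ be an indecomposable $kP$-module with vertex $P$, and assume that $V$ extends to $L$ or that $\ell(e)=|E|$. Then $A\cong\mathrm{End}_k(V)\otimes B$ if and only if $b$ is inertially controlled and $\mathcal M(V)$ contains at least $\ell(e)$ simple modules.*

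**1.9.** The bijection in the question of Danz and Külshammer supplies the required $\ell(e)$ modules, so Theorem 1.8 answers that question affirmatively. To pass from "at least $\ell(e)$ simple modules" to "all simple modules" we need only the inequality

$$\ell(b)\geq\ell(e).\tag{1.9.1}$$

The weights of $b$ with $p$-subgroup $P$ form $\ell(e)$ conjugacy classes, so (1.9.1) follows from Alperin's conjecture. The main theorem of the recent preprint [10] states that, for every block of every finite group, $\ell(b)$ equals the number of conjugacy classes of weights of $b$. We quote that theorem without having verified its proof. We use it only to discharge the hypothesis of the following corollary.

**Corollary 1.10.** *Assume (1.9.1), which holds for every block by [10].*

1. *We have $A\cong B$ if and only if $b$ is inertially controlled and all simple $kGb$-modules have trivial source.*
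2. *The block $b$ is inertial if and only if it is inertially controlled and all its simple modules lie in $\mathcal M(V)$ for a single module $V$ which extends to $L$. If $\ell(e)=|E|$, for instance if $E$ is cyclic, the condition that $V$ extends can be omitted.*

**1.11.** Part (1) is [17, Theorem 1.8] with the hypothesis on Brauer pairs $(Q,f)$ kept only for $Q=1$. Our proofs involve no induction on local subgroups, no stable equivalence, and no use of the classification of finite simple groups. They rest on the following result.

**Theorem 1.12.** *Assume that $b$ is inertially controlled, and let $V$ be an indecomposable $kP$-module with vertex $P$. There are a nonzero $kGb$-module $M$, whose indecomposable summands are exactly the members of $\mathcal M(V)$, and a nonzero projective $kGb$-module $\Pi$ having a filtration with all factors isomorphic to $M$.*

*For $V=k$ we may take $\Pi=kGi$ and $M=kGi\otimes_{kP}k$. In particular, every indecomposable summand of $kGi\otimes_{kP}k$ has vertex $P$.*

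**1.13.** The module $kGi\otimes_{kP}k$ is the *source permutation module* of Kessar and Linckelmann [5]. For arbitrary blocks of positive defect, they prove that it has no projective summand and that every simple module occurs in its head and in its socle [5, Theorem 1.4]. The first of these facts and the arguments of [7, §2] are the closest precedents for our method. Tensoring a source algebra with $\mathrm{End}_k(V^*)$ and cutting by the local point is a device of Puig [14]. The facts on graded algebras in Section 3 are standard Clifford theory in the style of Dade.

**1.14.** Section 6 shows that inertial control cannot be dropped and that the sources must be common. Two points remain unsettled here.

First, we have no direct proof of (1.9.1) for inertially controlled blocks whose simple modules have trivial source. For such a block, (1.9.1) is equivalent to the conclusion $A\cong B$.

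Second, we do not know whether the extension condition in Corollary 1.10(2) can always be omitted. Omitting it would show that blocks with abelian defect groups and one simple module are inertial. Jiang, Zhang and Zhou [4] have proved this using the classification.

## 2. Notation and quoted results

**2.1.** Algebras and modules are finite dimensional over $k$. We write $\otimes$ for $\otimes_k$ and $\otimes_Q$ for $\otimes_{kQ}$. For a $kP$-module $Y$ we put

$$Y^P_{<}=\sum_{Q<P}\mathrm{Tr}^P_Q(Y^Q),\qquad Y(P)=Y^P/Y^P_<.$$

We call $Y$ *small* if none of its indecomposable summands has vertex $P$. An interior $P$-algebra is a $kP$-module by conjugation. It is also a $k(P\times P)$-module, by $(u,v)\cdot y=uyv^{-1}$. Tensor products of interior $P$-algebras carry the diagonal structure, and local algebras are understood to be nonzero. We use the following standard facts [18].

**2.1.1.** If $Y$ is small, then $Y^P=Y^P_<$, the prime $p$ divides $\dim Y$, and $Y\otimes Y'$ is small for every $kP$-module $Y'$.

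**2.1.2.** If $V$ is indecomposable with vertex $P$, then $\mathrm{End}_k(V)^P_<$ is nilpotent and $\mathrm{End}_k(V)(P)$ is local.

**2.1.3.** If $C$ and $C'$ are $P$-algebras and one of them has a $P$-stable basis, then $(C\otimes C')(P)\cong C(P)\otimes C'(P)$.

**2.2.** We need three facts about the source algebra.

**2.2.1.** The algebra $A$ is symmetric and indecomposable, and $A^P$ and $A(P)$ are local. The functor $U\mapsto iU$ is an equivalence from $kGb$-modules to $A$-modules. Every $A$-module $X$ is a summand of $A\otimes_PX$. (See [11, Corollary 3.5] and [8, Theorems 6.4.6, 6.4.7].)

**2.2.2.** Every indecomposable summand of the $k(P\times P)$-module $A$ is induced from the trivial module of a subgroup $\{(u,\varphi(u)):u\in Q\}$, where $\varphi:Q\to P$ is a morphism of the fusion system of $b$. The morphisms which occur generate the fusion system. (See [12] and [8, Theorem 8.7.1].)

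**2.2.3.** There is a unitary homomorphism of interior $P$-algebras $B\to A$ which is split injective as a map of $k(P\times P)$-modules. The summands of a complement all have $Q\neq P$ in 2.2.2. (See [3, Proposition 4.10], [8, Theorem 6.15.1] and [18, §44].)

We regard $B$ as a subalgebra of $A$. By 2.2.3,

$$\dim(A\otimes_Pk)=\dim A/|P|\equiv|E|\pmod p.$$

Looking at the composition factors of $A\otimes_Pk$, we obtain:

**2.2.4.** Some simple $A$-module has dimension prime to $p$.

**2.3.** We identify a $kGb$-module $U$ with the $A$-module $X=iU$. Thus $kGi\otimes_QW$ is identified with $A\otimes_QW$.

Let $X$ be indecomposable. By 2.2.1, it is a summand of $A\otimes_PV$ for some indecomposable summand $V$ of $\mathrm{Res}_PX$. If $X$ has vertex $P$, then so does $V$, and $X\in\mathcal M(V)$. If $X$ has a smaller vertex, then $\mathrm{Res}_PX$ is small by the Mackey formula. Hence *$X$ has vertex $P$ if and only if $\mathrm{Res}_PX$ is not small.* If $X$ has vertex $P$ and trivial source, then $\mathrm{Res}_PX$ is a permutation module, so $V=k$.

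**2.4.** Finally, we quote three results on modules.

**2.4.1.** An $E$-stable indecomposable endo-permutation $kP$-module with vertex $P$ extends to $L$. This is a theorem of Dade; see [13].

**2.4.2.** A simple $kGb$-module with trivial source is the Green correspondent of a weight [9, Lemma 2.2]. The Green correspondent of any weight of $b$ is a summand of $kGi\otimes_Pk$ [5, Theorem 1.3].

**2.4.3.** A trivial source $kG$-module $X$ has a unique trivial source lift to characteristic zero. If $\chi_X$ denotes its character, then $\dim\mathrm{Hom}_{kG}(X,Y)=\langle\chi_X,\chi_Y\rangle$ for trivial source modules $X$ and $Y$ [6, II, Theorem 12.4].

## 3. Diagonal interior algebras

**3.1.** For $s\in E$ put $\Delta_s=\{(u,u^s):u\in P\}$. These subgroups are pairwise nonconjugate in $P\times P$, because $E$ embeds in $\mathrm{Out}(P)$.

We call a $k(P\times P)$-module *diagonal* if it is a summand of a direct sum of modules induced from the subgroups $\Delta_s$. A diagonal module is free over $kP$ on either side. Its tensor product over $k$ with any $k(P\times P)$-module is again diagonal.

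The graph of $\varphi:Q\to P$ is conjugate to a subgroup of some $\Delta_s$ exactly when $\varphi$ is induced by an element of $L$. So 2.2.2 gives:

**3.1.1.** *The block $b$ is inertially controlled if and only if $A$ is diagonal.*

For a $k(P\times P)$-module $Y$ and $s\in E$, let $Y_{(s)}$ be the space $Y$ with $u\in P$ acting by $y\mapsto uy(u^s)^{-1}$. We have a homomorphism of $kP$-modules

$$\pi_Y:\bigoplus_{s\in E}Y_{(s)}\longrightarrow Y\otimes_Pk,\qquad (y_s)_s\mapsto\sum_s y_s\otimes1 .\tag{3.1.2}$$

**Lemma 3.2.** *If $Y$ is diagonal, then $\pi_Y$ is a split surjection of $kP$-modules.*

**Proof.** The map $\pi_Y$ is natural and additive in $Y$, and a retract of a split surjection is a split surjection. So we may assume that $Y=\mathrm{Ind}_{\Delta_s}^{P\times P}W$. Then $Y=\bigoplus_{v\in P}Wv$. The subspace $W$ is a $kP$-submodule of $Y_{(s)}$, and $\pi_Y$ maps it bijectively onto $Y\otimes_Pk$. ∎

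**3.3.** Let $D$ be an interior $P$-algebra which is diagonal as a $k(P\times P)$-module. Put

$$\mathcal H(D)=(D\otimes_Pk)^P,\qquad \mathcal I(D)=(D\otimes_Pk)^P_< .$$

Evaluation at $1\otimes1$ identifies $\mathcal H(D)$ with $\mathrm{End}_D(D\otimes_Pk)^{\mathrm{op}}$. The product is $(a\otimes1)(a'\otimes1)=aa'\otimes1$. Next put

$$D_s=(D_{(s)})^P=\{a\in D: ua=au^s\text{ for all }u\in P\}.$$

Then $D_1=D^P$ and $D_sD_r\subseteq D_{sr}$. The *external* direct sum $\Gamma(D)=\bigoplus_{s\in E}D_s$ is therefore an $E$-graded algebra.

The subspace $I(D)=\bigoplus_s(D_{(s)})^P_<$ is a graded ideal of $\Gamma(D)$. Indeed, let $a\in D_r$. Right multiplication by $a$ is a $kP$-homomorphism $D_{(s)}\to D_{(sr)}$. Left multiplication by $a$ is a map $D_{(s)}\to D_{(rs)}$ which is equivariant up to an automorphism of $P$. Both maps preserve sums of traces from proper subgroups.

By Lemma 3.2, $\pi_D$ is surjective on the fixed points of every subgroup of $P$. Hence it induces a **surjective algebra homomorphism**

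$$\pi:\Gamma(D)\longrightarrow\mathcal H(D),\qquad\text{with}\quad \pi(I(D))=\mathcal I(D).\tag{3.3.1}$$

In particular, $\mathcal I(D)$ is an ideal of $\mathcal H(D)$.

**3.4.** For the rest of this section, assume also that $D^P$ is local and $D(P)\neq0$. Let $F$ be the subgroup of those $s\in E$ for which $D_s$ contains a unit of $D$. Let $K_s$ be the set of nonunits in $D_s$.

If $s\notin F$, then $K_s=D_s$. If $t\in D_s$ is a unit, then $D_s=D^Pt$ and $K_s=J(D^P)t$. A product is a unit only if both factors are units, so $K=\bigoplus_sK_s$ is a graded ideal of $\Gamma(D)$. The quotient

$$\bar\Gamma(D)=\Gamma(D)/K$$

is a twisted group algebra of $F$ over $k$. Since $D(P)\neq0$, the graded ideal $I(D)$ is proper. It thus contains no homogeneous unit, and $I(D)\subseteq K$.

**Proposition 3.5.** *The ideal $\mathcal I(D)$ is nilpotent, and $\mathcal H(D)/J(\mathcal H(D))$ is a quotient of $\bar\Gamma(D)$.*

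**Proof.** By (3.3.1) and 3.4, it suffices to show that $K$ is nilpotent. Choose $n$ with $K_1^n=J(D^P)^n=0$, and consider a product of $n|E|$ homogeneous elements of $K$. It has $n|E|+1$ initial segments, counting the empty one, so $n+1$ of them have the same degree. The product therefore contains $n$ consecutive subproducts lying in $K_1$, and it is zero. ∎

**Proposition 3.6.** *Assume in addition that $\mathcal H(D)$ is semisimple, and that the structural map $kP\to D$ is a split injection of $k(P\times P)$-modules. Then $D\cong k_\beta(P\rtimes F)$ as interior $P$-algebras, where $\beta$ is a cocycle of the graded algebra $\bar\Gamma(D)$.*

**Proof.** Modulo $k^*$, the homogeneous units of $\Gamma(D)$ form an extension of $F$ by $1+J(D^P)$. The normal subgroups $1+J(D^P)^n$ filter the kernel, with factors that are $k$-vector spaces. As $|F|$ is prime to $p$, the functor $H^2(F,-)$ vanishes on these factors, and the extension splits. So there are units $t_s\in D_s$, for $s\in F$, with $t_st_r=\beta(s,r)t_{sr}$ and $\beta(s,r)\in k^*$. Their images form a homogeneous basis of $\bar\Gamma(D)$.

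By hypothesis, $kP$ is a summand of the $k(P\times P)$-module $D$. Multiplying on the right by $t_s$, we see that $kPt_s$ is also a summand. It is isomorphic to $\mathrm{Ind}_{\Delta_s}^{P\times P}k$, so these summands are indecomposable and pairwise nonisomorphic. Consequently their sum is direct and is itself a summand:

$$D=\Big(\bigoplus_{s\in F}kPt_s\Big)\oplus Y .\tag{3.6.1}$$

It follows that

$$\dim\mathcal H(D)=|F|+\dim(Y\otimes_Pk)^P.$$

On the other hand, $\mathcal H(D)$ is semisimple, so $\dim\mathcal H(D)\leq|F|$ by Proposition 3.5. Hence $(Y\otimes_Pk)^P=0$. Since $P$ is a $p$-group, this forces $Y\otimes_Pk=0$, and then $Y=0$. ∎

## 4. Twisting by a source: the proofs of Theorems 1.12 and 1.6

**4.1.** Throughout this section $b$ is inertially controlled and $V$ is an indecomposable $kP$-module with vertex $P$. Put

$$C=A\otimes\mathrm{End}_k(V^*).$$

This interior $P$-algebra is diagonal, by 3.1. The functor $X\mapsto X\otimes V^*$ is an equivalence from $A$-modules to $C$-modules. Writing $\mathrm{End}_k(V^*)=V^*\otimes V$, we see that

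$$(A\otimes_QV)\otimes V^*\cong C\otimes_Qk\qquad\text{for all }Q\leq P.\tag{4.1.1}$$

In particular, $\mathcal H(C)\cong\mathrm{End}_A(A\otimes_PV)^{\mathrm{op}}$.

By 2.1.2, 2.1.3 and 2.2.1, the algebra $C(P)$ is local. So there is a primitive idempotent $\varepsilon\in C^P$ such that

$$\varepsilon\notin C^P_<\qquad\text{and}\qquad 1-\varepsilon\in C^P_< .\tag{4.1.2}$$

Put $D=\varepsilon C\varepsilon$. It is a summand of the $k(P\times P)$-module $C$, so it satisfies the assumptions of 3.3 and 3.4. We use the notation $F$, $K$ and $\bar\Gamma(D)$ from there. Writing $\varepsilon$ also for $\varepsilon\otimes1\in\mathcal H(C)$, we have

$$\mathcal H(D)=\varepsilon\mathcal H(C)\varepsilon,\qquad \mathcal I(D)=\varepsilon\mathcal I(C)\varepsilon,\qquad 1-\varepsilon\in\mathcal I(C).\tag{4.1.3}$$

**Lemma 4.2.** *Let $\eta$ be a primitive idempotent of $\mathcal H(C)$, and let $X$ be the corresponding summand of $A\otimes_PV$. Then $X\in\mathcal M(V)$ if and only if $\eta\notin\mathcal I(C)$.*

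**Proof.** Suppose that $X\notin\mathcal M(V)$. By 2.3 and 2.1.1, the restriction to $P$ of $X\otimes V^*\cong(C\otimes_Pk)\eta$ is small. The element $\eta$ is a $P$-fixed point of this summand of $C\otimes_Pk$. Hence $\eta\in\mathcal I(C)$.

Conversely, suppose that $\eta=\sum_{Q<P}\mathrm{Tr}_Q^P(m_Q)$ with $m_Q\in(C\otimes_Pk)^Q$. The endomorphism given by $\mathrm{Tr}^P_Q(m_Q)$ is the composite

$$C\otimes_Pk\longrightarrow C\otimes_Qk\longrightarrow C\otimes_Pk$$

of the maps $c\otimes1\mapsto\sum_{u\in[P/Q]}cu\otimes1$ and $c\otimes1\mapsto cm_Q$. So $\eta$ factors through $\bigoplus_{Q<P}C\otimes_Qk$. By (4.1.1) and the Krull–Schmidt theorem, $X$ is a summand of $A\otimes_QV$ for some $Q<P$. Thus $X$ does not have vertex $P$. ∎

**4.3. Proof of Theorem 1.12.** Define $A$-modules $\Pi$ and $M$ by

$$\Pi\otimes V^*\cong C\varepsilon,\qquad M\otimes V^*\cong C\varepsilon\otimes_Pk .$$

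Then $\Pi$ is nonzero and projective. The right $kP$-module $C\varepsilon$ is free. Applying $C\varepsilon\otimes_P-$ to a composition series of $kP$ therefore gives a filtration of $\Pi$ with all factors isomorphic to $M$.

The module $M$ is the summand of $A\otimes_PV$ cut out by $\varepsilon$, and

$$\mathrm{End}_A(M)^{\mathrm{op}}\cong\mathcal H(D).\tag{4.3.1}$$

By Proposition 3.5, the algebra $\varepsilon\mathcal I(C)\varepsilon=\mathcal I(D)$ contains no nonzero idempotent. So Lemma 4.2 shows that every indecomposable summand of $M$ lies in $\mathcal M(V)$. Since $1-\varepsilon\in\mathcal I(C)$, the same lemma shows that no summand of the complement of $M$ lies in $\mathcal M(V)$.

If $V=k$, then $C=A$ and $\varepsilon=1$. This gives the last assertion. ∎

**Lemma 4.4.** *We have $|\mathcal M(V)|\leq|E|$. If $V$ extends to $L$, then $\bar\Gamma(D)\cong k_\alpha E$ as $E$-graded algebras, and $|\mathcal M(V)|\leq\ell(e)$.*

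**Proof.** By 4.3, $|\mathcal M(V)|$ is the number of simple $\mathcal H(D)$-modules. By Proposition 3.5, this is at most the number of simple $\bar\Gamma(D)$-modules, and hence at most $|F|\leq|E|$.

Suppose that $V$ extends to $L$. For $s\in E$, let $c_s\in C$ be the tensor product of $\hat s\in A$ with the action of $s$ on $V^*$. Then $c_s$ is a unit lying in $C_s$, and $c_sc_r=\alpha(s,r)c_{sr}$.

Since $1-\varepsilon\in I(C)$, the inclusion of $\Gamma(D)=\varepsilon\Gamma(C)\varepsilon$ in $\Gamma(C)$ induces a graded isomorphism

$$\Gamma(D)/I(D)\cong\Gamma(C)/I(C).$$

As $I(D)\subseteq K$, the algebra $\bar\Gamma(D)$ is a graded quotient of $\Gamma(C)$. The images of the $c_s$ are units, one in each degree, and they multiply according to $\alpha$. The homogeneous components of $\bar\Gamma(D)$ have dimension at most one, so $\bar\Gamma(D)\cong k_\alpha E$. This algebra has $\ell(e)$ simple modules. ∎

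**4.5.** We now prove Theorem 1.6. Schur's lemma shows that (1) implies (2).

Assume (2). Let $X\in\mathcal M(V)$, and let $S$ be a simple quotient of $X$. Then $S$ is a quotient of $M$, hence of $\Pi$. Since $\Pi$ is projective and $A$ is symmetric, $S$ also embeds in $\Pi$. So it embeds in one of the factors $M$ of the filtration of $\Pi$, and therefore in some $Y\in\mathcal M(V)$. The composite $X\to S\to Y$ is nonzero, so it is an isomorphism by (2). Thus $X\cong S$, and (1) holds.

It follows that every composition factor of $\Pi$ lies in $\mathcal M(V)$. The projective cover of each member of $\mathcal M(V)$ is a summand of $\Pi$. As $A$ is indecomposable and its Cartan matrix is symmetric, the nonempty set $\mathcal M(V)$ contains all simple $A$-modules. This proves the last assertion of the theorem.

In 4.6–4.8 we keep assumption (2) and deduce (3).

**4.6.** We first show that $p$ does not divide $\dim V$. By 2.2.4 and 4.5, some $S\in\mathcal M(V)$ has dimension prime to $p$. Then $\mathrm{Res}_PS$ has an indecomposable summand $W$ of dimension prime to $p$, and $W$ is not small. By 2.2.2, the restriction of $A\otimes_PV$ to $P$ is a direct sum of modules induced from proper subgroups and of twists of $V$ by automorphisms of $P$. So $W$ is a twist of $V$, and the claim follows.

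By 2.2.3 there is a $k(P\times P)$-homomorphism $\rho:A\to kP$ with $\rho(1)=1$. Define $\tau:C\to kP$ as the composite of $\rho\otimes\mathrm{id}$ with the map

$$kP\otimes\mathrm{End}_k(V^*)\longrightarrow kP,\qquad u\otimes f\mapsto\frac{\mathrm{tr}(u^{-1}f)}{\dim V}\,u\quad(u\in P).$$

Then $\tau$ is a $k(P\times P)$-homomorphism with $\tau(1)=1$. By (4.1.2), $\tau(1-\varepsilon)$ lies in $(kP)^P_<$, which is contained in the augmentation ideal. So $\tau(\varepsilon)$ is a central unit of $kP$, and $d\mapsto\tau(\varepsilon)^{-1}\tau(d)$ is a retraction of $kP\to D$.

The module $M$ is semisimple by 4.5, so $\mathcal H(D)$ is semisimple by (4.3.1). Proposition 3.6 now gives

$$D\cong k_\beta(P\rtimes F).\tag{4.6.1}$$

In particular, $D$ has a $P$-stable basis, and $P$ acts trivially on every simple $D$-module.

**4.7.** Put $D'=\mathrm{End}_k(V)\otimes D$. We claim that $A\cong D'$.

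First we show that $D'^P$ is local. The algebra $D'(P)$ is local by 2.1.2 and 2.1.3, so it suffices to prove that $D'^P_<$ contains no nonzero idempotent. The simple $D'$-modules are the modules $V\otimes T$, with $T$ a simple $D$-module. As a $kP$-module, $V\otimes T$ is a direct sum of copies of $V$. An idempotent of $D'^P_<$ acts on it as a matrix with entries in the nilpotent ideal $\mathrm{End}_k(V)^P_<$, hence as zero. The idempotent thus lies in $J(D')$ and vanishes.

Now consider

$$C'=\mathrm{End}_k(V)\otimes C\cong A\otimes\mathrm{End}_k(V\otimes V^*)$$

and the idempotent $\varepsilon'=1\otimes\varepsilon$. We have $\varepsilon'C'\varepsilon'=D'$, so $\varepsilon'$ is primitive in $C'^P$. Moreover $1-\varepsilon'\in C'^P_<$. Hence every primitive idempotent of $C'^P$ outside $C'^P_<$ is conjugate to $\varepsilon'$ in $C'^P$.

Since $p\nmid\dim V$, the trivial module is a summand of $V\otimes V^*$. A projection onto it gives an idempotent $f\in C'^P$ with $fC'f\cong A$. By 2.2.1, $f$ is primitive in $C'^P$ and lies outside $C'^P_<$. So $f$ is conjugate to $\varepsilon'$, and

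$$A\cong\mathrm{End}_k(V)\otimes k_\beta(P\rtimes F).\tag{4.7.1}$$

**4.8.** It remains to identify $V$, $F$ and $\beta$.

Under conjugation by $P$, the subspace $\mathrm{End}_k(V)\otimes1$ is a summand of the right side of (4.7.1). The left side is a permutation module. Thus $V$ is an endo-permutation module.

The restriction to $P$ of a simple $A$-module is a direct sum of copies of $V$. The unit $\hat s\in A$ gives an isomorphism between this restriction and its twist by $s$. Hence $V$ is $E$-stable.

By 2.4.1, $V$ extends to $L$. Lemma 4.4 then shows that $F=E$ and that $\beta$ is cohomologous to $\alpha$. So $D\cong B$, and (3) follows from (4.7.1).

**4.9.** Finally, assume (3). The algebra $A$ has $\ell(e)$ simple modules, namely the $V\otimes T$ with $T$ a simple $B$-module. Each restricts to $P$ as a direct sum of copies of $V$, so it lies in $\mathcal M(V)$ by 2.3. By 2.4.1 and Lemma 4.4, $\mathcal M(V)$ has no other member. Thus (1) holds, and Theorem 1.6 is proved. ∎

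## 5. Counting simple modules: the proofs of Theorem 1.8 and Corollary 1.10

**5.1. Proof of Theorem 1.8.** We begin with the general statement.

Suppose that $A\cong\mathrm{End}_k(V)\otimes B$. Since $B$ is diagonal, so is $A$, and $b$ is inertially controlled by 3.1.1. The $\ell(e)$ simple modules $V\otimes T$ lie in $\mathcal M(V)$ by 2.3.

Conversely, suppose that $b$ is inertially controlled and that $\mathcal M(V)$ contains $\ell(e)$ simple modules. Under either hypothesis of the theorem, Lemma 4.4 gives $|\mathcal M(V)|\leq\ell(e)$. So every member of $\mathcal M(V)$ is simple, and Theorem 1.6 applies.

For the first statement take $V=k$, which extends to $L$. We need only check that, if $b$ is inertially controlled, every simple $kGb$-module with trivial source lies in $\mathcal M(k)$. This is clear if $P=1$. Otherwise such a module is a summand of $kGi\otimes_Pk$ by 2.4.2, and it has vertex $P$ by Theorem 1.12. ∎

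**5.2. Proof of Corollary 1.10.** Suppose that $b$ is inertially controlled and that its simple modules are as in (1) or (2). By (1.9.1) there are at least $\ell(e)$ of them, so Theorem 1.8 applies. In case (2), its proof shows that the conditions of Theorem 1.6 hold, so $b$ is inertial.

Conversely, suppose that $b$ is inertial, with $A\cong\mathrm{End}_k(V)\otimes B$. Then $b$ is inertially controlled by 3.1.1, all its simple modules lie in $\mathcal M(V)$ by 4.9, and $V$ extends to $L$ by 2.4.1. The case $V=k$ gives the converse in (1). ∎

The next two corollaries do not use (1.9.1).

**Corollary 5.3.** *We have $A\cong B$ if and only if $b$ is inertially controlled and the characters $\chi_X$, for $X\in\mathcal M(k)$, are irreducible and pairwise distinct.*

**Proof.** By 2.4.3, the condition on characters is condition (2) of Theorem 1.6 for $V=k$. Moreover, $A\cong B$ implies inertial control by 3.1.1. ∎

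**Corollary 5.4** (Puig [14]). *If $b$ is nilpotent, then $A\cong\mathrm{End}_k(V)\otimes kP$ for an indecomposable endo-permutation module $V$ with vertex $P$.*

**Proof.** Here $b$ is inertially controlled and $E=1$. By 2.2.4 and 2.3, some simple module lies in some $\mathcal M(V)$. By Lemma 4.4 it is the only member of $\mathcal M(V)$. Apply Theorem 1.6. ∎

## 6. Three examples

**6.1.** *Inertial control cannot be dropped, even if all simple modules have trivial source and vertex $P$.*

Let $p=2$. Let $H_0$ be extraspecial of order $27$ and exponent $3$, with centre $Z$. Let $t$ be an automorphism of order $2$ which centralizes $Z$ and inverts $H_0/Z$. Put

$$H=H_0\rtimes\langle t\rangle,\qquad R=\mathbb F_2[H/Z],\qquad G=R\rtimes H .$$

Since $C_G(R)=R\times Z$, the idempotent $b\in kZ$ of a faithful character of $Z$ is a block of $G$. Its defect group is $P=R\langle t\rangle$. We have $N_G(P)=P\times Z$, so $E=1$.

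The algebra $kH_0b$ is a $3\times3$ matrix algebra, and $H_0$ has index $2$ in $H$. So $b$ has a single simple module $S$, of dimension $3$. The group $P$ acts on $S$ through a quotient of order $2$, so $\mathrm{Res}_PS$ is a permutation module of odd dimension. Thus $S$ has trivial source and vertex $P$, and $\mathcal M(k)=\{S\}$.

However, $H_0$ stabilizes the Brauer pair $(R,b)$ and induces automorphisms of order $3$ on $R$. So $b$ is not inertially controlled, and by 3.1.1 it is not inertial.

**6.2.** *Without inertial control, the local condition of [17] does not follow from the global one.*

Let $p=3$ and $H=\mathrm{SL}_2(7)$. The nonprojective simple $kH$-modules have dimensions $1,7,4,4$, all congruent to $1$ modulo $3$. A Sylow $3$-subgroup $P_0$ has order $3$, and the nonprojective indecomposable $kN_H(P_0)$-modules have dimension $1$ or $2$. So the Green correspondents of these simple modules have dimension $1$, and all simple $kH$-modules have trivial source.

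Put $R=\mathbb F_3[H]$ and $G=R\rtimes H$. Then $G$ has a single block. Its simple modules are inflated from $H$, so they have trivial source.

Choose a subgroup $H_0\cong\mathrm{SL}_2(3)$ of $H$ containing $P_0$. Let $Q\leq R$ be generated by the sum of the elements of $H_0$. Then $C_G(Q)=R\rtimes H_0$ contains $P=RP_0$ and has a single block. That block contains the natural $2$-dimensional simple module of $H_0$. Its restriction to $P_0$ is indecomposable, so its source is not trivial.

**6.3.** *In Corollary 1.10(2), it is not enough that each simple module has some stable endo-permutation source.*

Let $b$ be the principal $3$-block of $\mathrm{SL}_2(8)$. Here $P$ is cyclic of order $9$, it intersects its other conjugates trivially, and its normalizer is dihedral of order $18$. The simple modules have dimensions $1$ and $7$.

The second one is too small to have a projective summand on restriction to $N_G(P)$. So it restricts to its Green correspondent, and its source is the indecomposable $kP$-module of dimension $7$. This source is the Heller translate of the $2$-dimensional indecomposable module, which is inflated from an endotrivial module of $P/\Phi(P)$.

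Both sources are therefore $E$-stable endo-permutation modules with vertex $P$, and $b$ is inertially controlled. Since the two sources have different dimensions, $b$ is not inertial.

## References

[1] J. L. Alperin, *Weights for finite groups*, Proc. Sympos. Pure Math. 47 (1987), 369–379.

[2] S. Danz and B. Külshammer, *Vertices, sources and Green correspondents of the simple modules for the large Mathieu groups*, J. Algebra 322 (2009), 3919–3949.

[3] Y. Fan and L. Puig, *On blocks with nilpotent coefficient extensions*, Algebr. Represent. Theory 1 (1998), 27–73, and 2 (1999), 209.

[4] F. Jiang, K. Zhang and Y. Zhou, *Blocks with a single automorphism orbit of irreducible Brauer characters*, arXiv:2604.09161.

[5] R. Kessar and M. Linckelmann, *The source permutation module of a block of a finite group algebra*, arXiv:2507.15125.

[6] P. Landrock, *Finite Group Algebras and their Modules*, Cambridge University Press, 1983.

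[7] M. Linckelmann, *Stable equivalences of Morita type for self-injective algebras and $p$-groups*, Math. Z. 223 (1996), 87–100.

[8] M. Linckelmann, *The Block Theory of Finite Group Algebras*, Volume II, Cambridge University Press, 2018.

[9] T. Okuyama, *Module correspondence in finite groups*, Hokkaido Math. J. 10 (1981), 299–318.

[10] OpenAI, *The Blockwise Alperin Weight Conjecture*, preprint, 23 September 2026, github.com/openai/math.

[11] L. Puig, *Pointed groups and construction of characters*, Math. Z. 176 (1981), 265–292.

[12] L. Puig, *Local fusions in block source algebras*, J. Algebra 104 (1986), 358–369.

[13] L. Puig, *Local extensions in endo-permutation modules split: a proof of Dade's theorem*, Séminaire sur les groupes finis III, Publ. Math. Univ. Paris VII 25 (1986), 199–205.

[14] L. Puig, *Nilpotent blocks and their source algebras*, Invent. Math. 93 (1988), 77–116.

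[15] L. Puig, *Pointed groups and construction of modules*, J. Algebra 116 (1988), 7–129.

[16] L. Puig, *Nilpotent extensions of blocks*, Math. Z. 269 (2011), 115–136.

[17] L. Puig and Y. Zhou, *On blocks with trivial source simple modules*, arXiv:1004.1702.

[18] J. Thévenaz, *$G$-Algebras and Modular Representation Theory*, Oxford University Press, 1995.

**Abstract.** Let $b$ be a block whose fusion is controlled by its inertial subgroup. We prove that $b$ is inertial as soon as all its modules with full vertex and one given source are simple. This answers a question of Danz and Külshammer and contains Puig's theorem on nilpotent blocks in characteristic $p$. Combined with the numerical blockwise Alperin weight conjecture, of which a proof appears in a recent preprint, it removes every hypothesis on local blocks from the theorem of Puig and Zhou on blocks with trivial source simple modules.
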